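\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Calder\'on--Vaillancourt theorem for Grushin pseudo-multipliers]
{A short proof of the Calder\'on--Vaillancourt theorem for Grushin pseudo-multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the $L^2$-boundedness theorems of Bagchi and Garg for pseudo-multipliers of the Hermite operator, the Grushin operator and its joint functional calculus. The proof uses no kernel estimates. It covers the whole range $0\le\delta\le\rho\le 1$, $\delta\neq1$, without any cancellation condition, and so it also confirms their conjecture.
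\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Pseudo-differential operators}
A symbol $m$ on $\R^n\times\R^n$ acts on functions through the formula
$$ m(x,D)f(x)=(2\pi)^{-n/2}\int_{\R^n} m(x,\xi)\widehat f(\xi)e^{ix\cdot\xi}\,d\xi . $$
The theorem of Calder\'on and Vaillancourt \cite{CV71,CV72} says that $m(x,D)$ is bounded on $L^2(\R^n)$ if
$|\partial_x^\alpha\partial_\xi^\beta m(x,\xi)|\lesssim_{\alpha,\beta}(1+|\xi|)^{-\rho|\beta|+\delta|\alpha|}$
for all $\alpha,\beta$, where
\begin{equation}\label{eq:range}
0\le\delta\le\rho\le1,\qquad \delta\neq1 .
\end{equation}

When the exponentials are replaced by eigenfunctions of a self-adjoint operator, one speaks of pseudo-multipliers. For the Hermite operator they were introduced by Epperson \cite{Ep} and studied further in \cite{BT,LN,Ly}. Other operators are treated in \cite{BF,BBSV}. These works mainly concern $\rho=1$. Bagchi and Garg \cite{BG} proved analogues of the Calder\'on--Vaillancourt theorem with $\rho<1$ for the Hermite and Grushin operators, and their results underlie the weighted estimates of \cite{BBGG}. We know of no other proof in the Grushin case. The aim of this article is to give a much shorter one. Results of \cite{BG} are numbered as in its arXiv version, and none of them is used in our proofs.

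\subsection{Hermite and Grushin pseudo-multipliers}
The Hermite functions $\Phi_\mu$, $\mu\in\N^n$, form an orthonormal basis of $L^2(\R^n)$. They are eigenfunctions of $H=-\Delta+|x|^2$ with eigenvalues $2|\mu|+n$; see \cite{Th}. For a finite linear combination $f$ of them, one sets
$$ m(x,\sqrt H)f(x)=\sum_\mu m\big(x,\sqrt{2|\mu|+n}\big)(f,\Phi_\mu)\Phi_\mu(x). $$

The Grushin operator $G=-\Delta_{x'}-|x'|^2\Delta_{x''}$ acts on $\R^n=\R^{n_1}\times\R^{n_2}$. For $\lambda\in\R^{n_2}\setminus\{0\}$ and $\mu\in\N^{n_1}$, put
$$ f^\lambda(x')=\int_{\R^{n_2}}f(x',x'')e^{i\lambda\cdot x''}\,dx'',\qquad
\Phi_\mu^\lambda(x')=|\lambda|^{n_1/4}\Phi_\mu(|\lambda|^{1/2}x'). $$
If $(f^\lambda,\Phi^\lambda_\mu)$ is a bounded function of $(\mu,\lambda)$ with bounded support, one sets
\begin{equation}\label{eq:defG}
m(x,\sqrt G)f(x)=(2\pi)^{-n_2}\int_{\R^{n_2}}\sum_\mu m\big(x,\sqrt{(2|\mu|+n_1)|\lambda|}\big)(f^\lambda,\Phi_\mu^\lambda)\Phi_\mu^\lambda(x')e^{-i\lambda\cdot x''}\,d\lambda .
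\end{equation}
The operator $m(x,G)$ is defined in the same way without the square root.

Let $X$ be the family of vector fields $\partial_{x_j}$ in the Hermite case, and the family
$$ X_j=\partial_{x_j'},\qquad X_{j,k}=x_j'\partial_{x_k''}\qquad(1\le j\le n_1,\ 1\le k\le n_2) $$
in the Grushin case. We write $X^I$ for a product of $|I|$ members of $X$, taken in any order (see Remark \ref{rem:order}).

\begin{defn}
Let $A$ be $H$ or $G$. A function $m\in C^\infty(\R^n\times\R_+)$ belongs to $\mathcal S^0_{\rho,\delta}(\sqrt A)$ if
$$ |X^I\partial_\eta^q m(x,\eta)|\lesssim_{I,q}(1+\eta)^{-\rho q+\delta|I|}\qquad\text{for all }I,q. $$
The class $\mathcal S^0_{\rho,\delta}(G)$ is defined by the bound $(1+\eta)^{-(1+\rho)q/2+\delta|I|/2}$ instead.
\end{defn}

In \cite{BG}, $L^2$-boundedness is obtained for $H$ in the range \eqref{eq:range} (Theorem 1.3), and for $G$ when $\delta<\rho$ (Theorems 1.5 and 1.7). Our first theorem contains these results. It needs only two derivatives in $x$ and one in $\eta$, in every dimension.

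\begin{thm}\label{thm:one}
Let $A$ be $H$ or $G$, let $0\le\rho<1$, and let $m\in C^\infty(\R^n\times\R_+)$ satisfy
$$ \|m\|_\rho:=\max_{|I|\le2,\ q\le1}\ \sup_{x,\eta}\ (1+\eta)^{\rho q-\rho|I|}\,|X^I\partial_\eta^qm(x,\eta)|<\infty . $$
Then $m(x,\sqrt A)$ extends to a bounded operator on $L^2(\R^n)$, of norm $\lesssim\|m\|_\rho$.
\end{thm}

\subsection{Pseudo-multipliers for the joint functional calculus}
The operators
$$ L_j=-X_j^2-\sum_{k=1}^{n_2}X_{j,k}^2\quad(1\le j\le n_1),\qquad U_k=-i\partial_{x_k''}\quad(1\le k\le n_2) $$
commute, and $G=\sum_jL_j$. Given $m\in C^\infty(\R^n\times\R_+^{n_1}\times(\R^{n_2}\setminus\{0\}))$, the operator $m(x,\bL,\bU)$ is defined by \eqref{eq:defG} with the symbol evaluated at $(x,(2\mu+\tilde1)|\lambda|,-\lambda)$, where $\tilde 1=(1,\dots,1)$.

\begin{defn}
Such a function $m$ belongs to $\mathcal S^0_{\rho,\delta}(\bL,\bU)$ if, for all $I,\theta,\beta$,
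$$ |X^I\partial_\tau^\theta\partial_\kappa^\beta m(x,\tau,\kappa)|\lesssim_{I,\theta,\beta}(1+|\tau|+|\kappa|)^{-(1+\rho)(|\theta|+|\beta|)/2+\delta|I|/2}. $$
\end{defn}

Theorem 1.10 of \cite{BG} gives $L^2$-boundedness for this class when $\delta<\rho$. It also covers $\delta=\rho<1$ under the cancellation condition that $\partial_\kappa^\beta m\to0$ as $\kappa\to0$, for all $\beta$ up to a certain order. Conjecture 1.14 of \cite{BG} asserts that this condition can be dropped. We prove the following.

\begin{thm}\label{thm:joint}
Let $0\le\rho<1$ and let $m\in C^\infty(\R^n\times\R_+^{n_1}\times(\R^{n_2}\setminus\{0\}))$ satisfy
$$ \|m\|_\rho:=\max_{I,\theta,\beta}\ \sup_{x,\tau,\kappa}\ (1+|\tau|+|\kappa|)^{(1+\rho)|\theta|/2+\rho|\beta|-\rho|I|/2}\,|X^I\partial_\tau^\theta\partial_\kappa^\beta m(x,\tau,\kappa)|<\infty, $$
where the maximum is over $|I|\le2(n_1+n_2)$, $\theta\in\{0,1\}^{n_1}$ and $\beta\in\{0,1\}^{n_2}$. Then $m(x,\bL,\bU)$ extends to a bounded operator on $L^2(\R^n)$, of norm $\lesssim\|m\|_\rho$.
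\end{thm}

\begin{cor}\label{cor:main}
Assume \eqref{eq:range}. Every symbol in $\mathcal S^0_{\rho,\delta}(\sqrt H)$, $\mathcal S^0_{\rho,\delta}(\sqrt G)$, $\mathcal S^0_{\rho,\delta}(G)$ or $\mathcal S^0_{\rho,\delta}(\bL,\bU)$ defines a bounded operator on $L^2(\R^n)$. Thus Theorems 1.3, 1.5, 1.7 and 1.10 and Conjecture 1.14 of \cite{BG} all hold.
\end{cor}

\begin{proof}
Apply Theorems \ref{thm:one} and \ref{thm:joint} with $\delta$ in place of $\rho$. The seminorm $\|m\|_\delta$ is finite because $\delta\le\rho\le(1+\rho)/2$. For $m\in\mathcal S^0_{\rho,\delta}(G)$, apply Theorem \ref{thm:one} to $m(x,\eta^2)$, whose seminorm is finite by the chain rule.
\end{proof}

\subsection{Methodology of the proof}
The proof in \cite{BG} is based on integral kernels. It uses the control distance and a partition of unity adapted to it, heat kernel bounds, a Sobolev embedding, weighted Plancherel estimates, formulae for $\lambda$-derivatives of Hermite kernels, and two versions of the Cotlar--Stein lemma. The cancellation condition compensates for the singularities of those $\lambda$-derivatives at $\lambda=0$.

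We use none of these tools. We cut the space of the spectral variable $\xi$ into boxes $Q=\prod_p[a_p,a_p+h_p)$ on which the symbol varies boundedly. The fundamental theorem of calculus writes the operator as an average of sums $\sum_Qc_Qf_Q$, where $c_Q$ is a function of $x$ and $f_Q$ has spectrum in $Q$. The Leibniz rule shows that $c_Qf_Q$ still has its spectrum concentrated near $Q$, as measured by the weight $\prod_p(1+i(\xi_p-a_p)/h_p)$. The Cauchy--Schwarz inequality then sums the pieces.

The main point is that this weight has degree one in each variable. Applying the same $L_j$ twice would bring in the commutator $[L_j,X_j]=2x_j'\Delta_{x''}$, which has homogeneous degree three. Applying each $L_j$ once brings in no such term, because for fixed $\lambda$ different $L_j$ act on different variables. Degree one is enough, since $\sum_{k\in\Z}(1+k^2)^{-1}<\infty$.

The ingredients have well-known Euclidean ancestors. Decomposing a symbol into boxes and summing the pieces by a weighted Cauchy--Schwarz inequality is the method of Coifman and Meyer \cite{CM}. The use of one derivative in each variable, with product weights, goes back to Cordes \cite{Co} and Hwang \cite{Hw}. The fundamental theorem of calculus is used on boxes as in the proof of the Marcinkiewicz multiplier theorem \cite[Chapter IV]{St}. In the present setting, the variables of a compactly supported symbol are separated by Fourier inversion in \cite[Lemma 2.1]{BG}. Decay in a difference of eigenvalues is obtained by repeated integration by parts in \cite[Section 9]{BG}, and, coordinate by coordinate for Hermite functions, by Ly \cite{Ly}. These last two arguments are the closest predecessors of Proposition \ref{prop:key}.

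\subsection{Organisation of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} sets up the eigenfunction expansions, the boxes and the weights.
\item Section \ref{sec:key} contains the main estimate, for multiplication by a smooth function.
\item Theorems \ref{thm:one} and \ref{thm:joint} are proved together in Section \ref{sec:proof}.
\item Section \ref{sec:sharp}, which the proofs do not need, shows that the decay required of the $\kappa$-derivatives in Theorem \ref{thm:joint} is optimal.
\end{itemize}

\subsection{Notations and parameters}
\begin{itemize}
\item $\N=\{0,1,2,\dots\}$, $\R_+=[0,\infty)$ and $|\xi|_\infty=\max_p|\xi_p|$.
\item In Sections \ref{sec:prelim}--\ref{sec:proof}, $\rho\in[0,1)$ is fixed. The constants implicit in $\lesssim$ and $\sim$ depend only on $\rho$ and the dimensions.
\item For $h,t\in\R^d$, the product $ht$ and the quotient $t/h$ are taken coordinatewise.
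\end{itemize}

\begin{rem}\label{rem:order}
The classes in \cite{BG} are written with multi-index powers $X^\Gamma$. Reading these as ordered monomials, that is, as $\partial_{x'}^\alpha x'^\gamma\partial_{x''}^\beta$ with $|\gamma|=|\beta|$, gives the same classes as ours. Indeed, $X^I$ is a linear combination of operators $\partial_{x'}^\alpha x'^\gamma\partial_{x''}^\beta$ with $|\gamma|\le|\beta|$ and $|\alpha|+2|\beta|-|\gamma|=|I|$. The identity $g(x)=\int_0^1(\partial_{x_1'}(x_1'g))(tx_1',x_2',\dots)\,dt$ gives $\|\partial_{x'}^\alpha g\|_\infty\le\|\partial_{x'}^{\alpha+e_1}(x_1'g)\|_\infty$. Using this $|\beta|-|\gamma|$ times, we bound each term by an ordered monomial of length $|I|$.
\end{rem}

\section{Preliminaries and basic results}\label{sec:prelim}

\subsection{Eigenfunction expansions}
We treat three cases at once. In each there are commuting differential operators $A=(A_1,\dots,A_d)$, a measure space $(\Sigma,d\omega)$, and smooth functions $e_\omega$, $\omega\in\Sigma$, with $A_pe_\omega=\xi_p(\omega)e_\omega$.
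\begin{itemize}
\item[(H)] $d=1$ and $A=H$. Here $\Sigma=\N^n$ with counting measure, $e_\mu=\Phi_\mu$, $\xi(\mu)=2|\mu|+n$ and $\widehat f(\mu)=(f,\Phi_\mu)$.
\item[(G)] $d=1$ and $A=G$. Here $\Sigma=\N^{n_1}\times(\R^{n_2}\setminus\{0\})$ with the product of counting measure and $(2\pi)^{-n_2}d\lambda$, and
$$ e_{\mu,\lambda}(x)=\Phi_\mu^\lambda(x')e^{-i\lambda\cdot x''},\qquad \xi(\mu,\lambda)=(2|\mu|+n_1)|\lambda|,\qquad \widehat f(\mu,\lambda)=(f^\lambda,\Phi_\mu^\lambda). $$
\item[(J)] $d=n_1+n_2$ and $A=(\bL,\bU)$. Everything else is as in (G), except that $\xi(\mu,\lambda)=((2\mu+\tilde1)|\lambda|,-\lambda)$.
\end{itemize}
By Plancherel's theorem and the completeness of the Hermite functions, $f\mapsto\widehat f$ is unitary from $L^2(\R^n)$ onto $L^2(\Sigma)$. Let $\E$ be the dense subspace of those $f$ for which $\widehat f$ is bounded and has bounded support. Such an $f$ equals $\int_\Sigma\widehat f(\omega)e_\omega\,d\omega$. It is smooth, and may be differentiated under the integral sign. The operators in Theorems \ref{thm:one} and \ref{thm:joint} take the form
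\begin{equation}\label{eq:T}
Tf(x)=\int_\Sigma M(x,\xi(\omega))\widehat f(\omega)e_\omega(x)\,d\omega,\qquad f\in\E,
\end{equation}
where $M(x,\xi)=m(x,\sqrt\xi)$ in cases (H) and (G), and $M=m$ in case (J).

\begin{lem}\label{lem:poly}
Let $P$ be a polynomial on $\R^d$ and let $g$ be a smooth function such that $g$ and $P(A)g$ lie in $L^2(\R^n)$. Then $\widehat{P(A)g}=P(\xi)\widehat g$ almost everywhere on $\Sigma$.
\end{lem}

\begin{proof}
The $A_p$ are formally self-adjoint and have polynomial coefficients. Hence $(P(A)g,u)=(g,\overline P(A)u)$ for $u\in C_c^\infty$, and by density for every Schwartz function $u$. In case (H) take $u=\Phi_\mu$. In the other cases take $u=\int\varphi(\lambda)e_{\mu,\lambda}\,d\lambda$ with $\varphi\in C_c^\infty(\R^{n_2}\setminus\{0\})$. Then $\overline P(A)u$ has the same form, with $\varphi$ multiplied by $\overline P(\xi(\mu,\cdot))$. As $\mu$ and $\varphi$ are arbitrary, the claim follows from Plancherel's theorem.
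\end{proof}

\subsection{Partition of the spectrum}
Put $s_p=(1+\rho)/2$ if $A_p$ is $H$, $G$ or one of the $L_j$, and put $s_p=\rho$ if $A_p$ is one of the $U_k$. Divide $\R^d$ into the shells
$$ \Omega_0=[-1,1)^d,\qquad \Omega_l=[-2^l,2^l)^d\setminus[-2^{l-1},2^{l-1})^d\quad(l\ge1). $$
For the shell $\Omega_l$, set $R=2^{l/2}$ and $h_p=2^{\lfloor ls_p\rfloor}$. Since $s_p<1$, the integer $h_p$ divides $2^{l-1}$ when $l\ge1$. So each $\Omega_l$ is a disjoint union of finitely many boxes
$$ Q=\prod_{p=1}^d[a_p,a_p+h_p),\qquad a_p\in h_p\Z . $$
We keep only the boxes contained in $\R_+$ in cases (H) and (G), and in $\R_+^{n_1}\times\R^{n_2}$ in case (J). They still cover the range of $\xi(\omega)$. From now on $Q$ denotes one of these boxes, and $a$, $h$, $R$ are its parameters. We have
\begin{equation}\label{eq:size}
\tfrac12R^{2s_p}\le h_p\le R^{2s_p},\qquad |\xi|_\infty\le R^2\quad\text{and}\quad 1+|\xi|\sim R^2\quad\text{for }\xi\in Q .
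\end{equation}
To each box we attach the polynomial
$$ W_Q(\xi)=\prod_{p=1}^d\Big(1+i\,\frac{\xi_p-a_p}{h_p}\Big). $$

\begin{lem}\label{lem:weights}
We have $\sum_Q|W_Q(\xi)|^{-2}\lesssim1$, uniformly in $\xi\in\R^d$.
\end{lem}

\begin{proof}
For $u\in\R$ and $r\ge0$,
\begin{equation}\label{eq:tail}
\sum_{k\in\Z,\ |u-k|\ge r}\frac1{1+(u-k)^2}\lesssim\frac1{1+r}.
\end{equation}
Taking $r=0$ in each coordinate, we see that the boxes of any one shell contribute $O(1)$. We use this bound for $l=0$, and for the at most three values of $l$ with $2^{l-2}<|\xi|_\infty<2^{l+1}$.

For any other $l$, each box in $\Omega_l$ has $2^{l-1}\le|a|_\infty\le2^l$, and so $|\xi_p-a_p|\ge2^{l-2}$ for some $p$. In that coordinate we use \eqref{eq:tail} with $r=2^{l-2}/h_p\ge2^{l(1-\rho)/2-2}$, and in the others with $r=0$. The shell then contributes $O(2^{-l(1-\rho)/2})$, which is summable in $l$.
\end{proof}

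\section{Multiplication by smooth functions}\label{sec:key}

Let $\E_Q$ consist of those $f\in\E$ with $\widehat f(\omega)=0$ unless $\xi(\omega)\in Q$. For a smooth function $c$ on $\R^n$, put
$$ \|c\|_Q=\max_{|I|\le2d}R^{-\rho|I|}\|X^Ic\|_\infty . $$

\begin{prop}\label{prop:key}
If $f\in\E_Q$ and $\|c\|_Q<\infty$, then $\|W_Q(A)(cf)\|_2\lesssim\|c\|_Q\|f\|_2$.
\end{prop}

\begin{proof}
Write $W_Q(A)=D_1\cdots D_d$, where $D_p=1+i(A_p-a_p)/h_p$.

\medskip\noindent\textbf{Step 1: the Leibniz rule.}
Suppose first that $A_p$ is $H$, $G$ or $L_j$. Apart from the potential $|x|^2$ in the case of $H$, it equals $-\sum_{Y\in\mathcal X_p}Y^2$. Here $\mathcal X_p=X$ for $H$ and $G$, and $\mathcal X_j=\{X_j,X_{j,1},\dots,X_{j,n_2}\}$ for $L_j$. Hence, for all smooth $c$ and $f$,
$$ D_p(cf)=c\,D_pf-\frac{2iR^{1+\rho}}{h_p}\sum_{Y\in\mathcal X_p}(R^{-\rho}Yc)(R^{-1}Yf)-\frac{iR^{2\rho}}{h_p}\sum_{Y\in\mathcal X_p}(R^{-2\rho}Y^2c)f . $$
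If $A_p=U_k$, put $\mathcal X_p=\emptyset$. Since $iU_k=\partial_{x_k''}=[X_1,X_{1,k}]$, we have
$$ D_p(cf)=c\,D_pf+\frac{R^{2\rho}}{h_p}\big(R^{-2\rho}[X_1,X_{1,k}]c\big)f . $$
By \eqref{eq:size}, all the fractions in these two formulae have modulus at most $4$. Apply the formulae for $p=d,\dots,1$ in turn. We find that $W_Q(A)(cf)$ is a linear combination, with $O(1)$ terms and coefficients $O(1)$, of products
$$ (R^{-\rho|I|}X^Ic)\,(B_1\cdots B_df),\qquad |I|\le2d,\quad B_p\in\{1,D_p\}\cup\{R^{-1}Y:Y\in\mathcal X_p\}. $$
The first factor is bounded by $\|c\|_Q$. It remains to show that
\begin{equation}\label{eq:bern}
\|B_1\cdots B_df\|_2\le2^{d/2}\|f\|_2,\qquad f\in\E_Q .
\end{equation}

\medskip\noindent\textbf{Step 2: proof of \eqref{eq:bern} in cases (H) and (G).}
We have $\|D_1f\|_2\le\sqrt2\|f\|_2$, because $|1+i(\xi-a)/h|\le\sqrt2$ on $Q$. Also
$$ \sum_{Y\in X}\|Yf\|_2^2\le(Af,f)\le R^2\|f\|_2^2 $$
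by integration by parts, which in case (G) is done in $x'$ for each fixed $\lambda$.

\medskip\noindent\textbf{Step 3: proof of \eqref{eq:bern} in case (J).}
Fix $\lambda\ne0$ and let $\ell=-d^2/dv^2+|\lambda|^2v^2$ on $\R$. For $1\le j\le n_1$, let $V_j$ be the finite-dimensional span of the eigenfunctions of $\ell$ with eigenvalues in $[a_j,a_j+h_j)$. Each $\Phi_\mu^\lambda$ is a product of eigenfunctions of $\ell$ with eigenvalues $(2\mu_j+1)|\lambda|$, and $Q$ is a product of intervals. Therefore
$$ f^\lambda\in V_1\otimes\cdots\otimes V_{n_1}. $$
Moreover $f^\lambda=0$ unless $-\lambda_k\in[a_{n_1+k},a_{n_1+k}+h_{n_1+k})$ for every $k$, so we may assume this.

On passing from $f$ to $f^\lambda$, each $B_{n_1+k}$ becomes a scalar of modulus at most $\sqrt2$. Each $B_j$ with $j\le n_1$ becomes an operator in the single variable $v=x_j'$, namely one of
$$ 1,\qquad 1+i(\ell-a_j)/h_j,\qquad R^{-1}\,d/dv,\qquad -iR^{-1}\lambda_kv . $$
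All of these map $V_j$ into $L^2(\R)$ with norm at most $\sqrt2$. This is clear for the first two. For the last two it follows from
$$ \|u'\|_2^2+|\lambda|^2\|vu\|_2^2=(\ell u,u)\le R^2\|u\|_2^2,\qquad u\in V_j . $$
The norm of a tensor product of Hilbert space operators is the product of their norms. Hence $\|(B_1\cdots B_df)^\lambda\|_2\le2^{d/2}\|f^\lambda\|_2$. Squaring and integrating in $\lambda$ gives \eqref{eq:bern}.
\end{proof}

\begin{cor}\label{cor:orth}
For any finite family of boxes $Q$, functions $f_Q\in\E_Q$ and smooth functions $c_Q$ with $\|c_Q\|_Q<\infty$,
$$ \Big\|\sum_Qc_Qf_Q\Big\|_2^2\lesssim\sum_Q\|c_Q\|_Q^2\|f_Q\|_2^2 . $$
\end{cor}

\begin{proof}
Put $g_Q=c_Qf_Q$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:weights},
$$ \Big|\sum_Q\widehat{g_Q}(\omega)\Big|^2\lesssim\sum_Q|W_Q(\xi(\omega))\,\widehat{g_Q}(\omega)|^2 . $$
Integrate over $\Sigma$. By Lemma \ref{lem:poly} and Proposition \ref{prop:key}, the term indexed by $Q$ contributes $\|W_Q(A)g_Q\|_2^2\lesssim\|c_Q\|_Q^2\|f_Q\|_2^2$.
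\end{proof}

\section{Proof of Theorems \ref{thm:one} and \ref{thm:joint}}\label{sec:proof}

Let $T$ be as in \eqref{eq:T}, and let $f\in\E$.

\medskip\noindent\textbf{Step 1: separation of variables.}
Let $g\in C^1((0,1))$ have an integrable derivative. Integration by parts gives
$$ g(u)=\int_0^1\big(g(t)+k(u,t)g'(t)\big)\,dt,\qquad k(u,t)=t-\one_{\{t>u\}}, $$
for $0<u<1$, and also for $u=0$ if $g$ is continuous there. Applying this in each of $d$ variables, we get
\begin{equation}\label{eq:ftc}
g(u)=\sum_{\alpha\in\{0,1\}^d}\int_{(0,1)^d}K_\alpha(u,t)\,\partial^\alpha g(t)\,dt,\qquad K_\alpha(u,t)=\prod_{p:\,\alpha_p=1}k(u_p,t_p).
\end{equation}
Note that $|K_\alpha|\le1$.

We use \eqref{eq:ftc} on each box $Q$, with $g(t)=M(x,a+ht)$ and $u=(\xi(\omega)-a)/h$. In cases (H) and (G), $g$ is continuous on $[0,1]$ and $g'$ is integrable by Step 2 below. In case (J), the interior of $Q$ avoids $\kappa=0$, so $g$ is smooth on $(0,1)^d$ and the derivatives in \eqref{eq:ftc} are bounded. Moreover, in that case $\xi(\omega)$ lies in the interior of a box for almost every $\omega$.

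Define
$$ c_{Q,\alpha,t}(x)=h^\alpha(\partial_\xi^\alpha M)(x,a+ht),\qquad
\widehat{f_{Q,\alpha,t}}(\omega)=\one_Q(\xi(\omega))\,K_\alpha\Big(\frac{\xi(\omega)-a}h,t\Big)\widehat f(\omega). $$
Only finitely many boxes contribute, since $\widehat f$ has bounded support. By Fubini's theorem,
\begin{equation}\label{eq:rep}
Tf(x)=\sum_{\alpha\in\{0,1\}^d}\int_{(0,1)^d}\sum_Qc_{Q,\alpha,t}(x)f_{Q,\alpha,t}(x)\,dt .
\end{equation}
Clearly $f_{Q,\alpha,t}\in\E_Q$. As the boxes are disjoint,
\begin{equation}\label{eq:bessel}
\sum_Q\|f_{Q,\alpha,t}\|_2^2\le\|f\|_2^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: the coefficients.}
We claim that
\begin{equation}\label{eq:coef}
\|c_{Q,\alpha,t}\|_Q\lesssim t_1^{-1/2}\|m\|_\rho .
\end{equation}
In case (J), the hypothesis and \eqref{eq:size} give, for $|I|\le2d$,
$$ |X^Ic_{Q,\alpha,t}|\lesssim\|m\|_\rho\,R^{\rho|I|}\prod_p(h_pR^{-2s_p})^{\alpha_p}\le\|m\|_\rho\,R^{\rho|I|}. $$
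In cases (H) and (G), the point $\xi=a+ht$ satisfies $1+\sqrt\xi\sim R$, which settles $\alpha=0$. It also satisfies $\xi\ge tR^2/2$, since $\xi=t$ if $l=0$ and $\xi\ge R^2/2$ if $l\ge1$. So for $\alpha=1$ and $|I|\le2$,
$$ |X^Ic_{Q,1,t}(x)|=\frac h{2\sqrt\xi}\,|(X^I\partial_\eta m)(x,\sqrt\xi)|\lesssim\frac{R^{1+\rho}}{t^{1/2}R}\,R^{-\rho+\rho|I|}\|m\|_\rho=t^{-1/2}R^{\rho|I|}\|m\|_\rho . $$

\medskip\noindent\textbf{Step 3: conclusion.}
Apply Minkowski's inequality to \eqref{eq:rep}, and then Corollary \ref{cor:orth}, \eqref{eq:bessel} and \eqref{eq:coef}. This gives
$$ \|Tf\|_2\lesssim\|m\|_\rho\|f\|_2\int_0^1t_1^{-1/2}\,dt_1=2\|m\|_\rho\|f\|_2 . $$
Since $\E$ is dense in $L^2(\R^n)$, both theorems are proved. \qed

\section{On the decay of the \texorpdfstring{$\kappa$}{kappa}-derivatives}\label{sec:sharp}

Remark 1.11 of \cite{BG} states that, under the cancellation condition, the $\kappa$-derivatives need not improve the decay of the symbol. For $\rho=0$ this is contained in Theorem \ref{thm:joint}, even without cancellation. For $\rho>0$ it is not correct, as the case $s=0$ of the next proposition shows. More generally, the term $\rho|\beta|$ in Theorem \ref{thm:joint} cannot be lowered.

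\begin{prop}\label{prop:sharp}
Let $n_1=n_2=1$ and $0\le s<\rho<1$. There is a smooth symbol $m$, supported where $\tau\sim\kappa\ge1$, such that
$$ |X^I\partial_\tau^\theta\partial_\kappa^\beta m|\lesssim_{I,\theta,\beta}(1+\tau)^{-\theta-s\beta+\rho|I|/2}\qquad\text{for all }I,\theta,\beta, $$
and $m(x,\bL,\bU)$ is not bounded on $L^2(\R^2)$.
\end{prop}

\begin{proof}
Choose $\psi\in C_c^\infty((\frac12,4))$, $\chi\in C_c^\infty(\R)$ and $\phi\in C_c^\infty((-\frac12,\frac12))$, equal to $1$ on $[1,3]$, $[-1,1]$ and $[0,\frac14]$ respectively. For $R=4,4^2,4^3,\dots$, put $b=R^{2s}$ and $K=\lceil R^{2(\rho-s)}\rceil$, and define
$$ m(x,\tau,\kappa)=\sum_R\psi\Big(\frac\tau{R^2}\Big)\chi(R^\rho x')\sum_{k=0}^{K-1}e^{-ikbx''}\phi\Big(\frac{\kappa-R^2}b-k\Big). $$
The terms have disjoint supports, on which $\tau\sim\kappa\sim R^2$. Since $kb\le R^{2\rho}$, each application of $\partial_{x'}$ or $x'\partial_{x''}$ costs a factor $O(R^\rho)$. The stated estimates follow.

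Fix $R$ and let $S=\bigcup_{k<K}[R^2+kb,\,R^2+kb+b/4]$, a subset of $[R^2,3R^2]$. The function
$$ f(x)=\int_Se^{i\kappa x''}e^{-\kappa x'^2/2}\,d\kappa $$
lies in $\E$, and $\|f\|_2^2\sim Kb/R$. It involves only $\mu=0$, for which $\tau=\kappa$. Hence
$$ m(x,\bL,\bU)f(x)=\chi(R^\rho x')e^{iR^2x''}\sum_{k=0}^{K-1}\int_0^{b/4}e^{ivx''}e^{-(R^2+kb+v)x'^2/2}\,dv . $$
For $|x'|\le1/R$ and $|x''|\le1/b$, each integrand has real part at least $e^{-3/2}\cos\frac14$. So the left side has modulus $\gtrsim Kb$ on this rectangle, and
$$ \|m(x,\bL,\bU)f\|_2^2\gtrsim K^2b/R\sim K\|f\|_2^2 . $$
Finally, $K\to\infty$ as $R\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGG} S.~Bagchi, R.~Basak, R.~Garg and A.~Ghosh, \emph{Sparse bounds for pseudo-multipliers associated to Grushin operators, II}, J. Geom. Anal. \textbf{34} (2024), no.~2, Paper No.~34.

\bibitem{BBSV} S.~Bagchi, R.~Basak, J.~Singh and M.~N.~Vempati, \emph{On Schr\"odinger pseudo-multipliers and their commutators}, arXiv:2510.18219.

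\bibitem{BG} S.~Bagchi and R.~Garg, \emph{On $L^2$-boundedness of pseudo-multipliers associated to the Grushin operator}, J. Funct. Anal. \textbf{286} (2024), no.~3, Paper No.~110252; arXiv:2111.10098.

\bibitem{BT} S.~Bagchi and S.~Thangavelu, \emph{On Hermite pseudo-multipliers}, J. Funct. Anal. \textbf{268} (2015), 140--170.

\bibitem{BF} F.~Bernicot and D.~Frey, \emph{Pseudodifferential operators associated with a semigroup of operators}, J. Fourier Anal. Appl. \textbf{20} (2014), 91--118.

\bibitem{CV71} A.-P.~Calder\'on and R.~Vaillancourt, \emph{On the boundedness of pseudo-differential operators}, J. Math. Soc. Japan \textbf{23} (1971), 374--378.

\bibitem{CV72} A.-P.~Calder\'on and R.~Vaillancourt, \emph{A class of bounded pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{69} (1972), 1185--1187.

\bibitem{CM} R.~R.~Coifman and Y.~Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57}, Soci\'et\'e Math\'ematique de France, Paris, 1978.

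\bibitem{Co} H.~O.~Cordes, \emph{On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators}, J. Funct. Anal. \textbf{18} (1975), 115--131.

\bibitem{Ep} J.~Epperson, \emph{Hermite multipliers and pseudo-multipliers}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2061--2068.

\bibitem{Hw} I.~L.~Hwang, \emph{The $L^2$-boundedness of pseudodifferential operators}, Trans. Amer. Math. Soc. \textbf{302} (1987), 55--76.

\bibitem{Ly} F.~K.~Ly, \emph{On the $L^2$ boundedness of pseudo-multipliers for Hermite expansions}, arXiv:2203.09058.

\bibitem{LN} F.~K.~Ly and V.~Naibo, \emph{Pseudo-multipliers and smooth molecules on Hermite Besov and Hermite Triebel--Lizorkin spaces}, arXiv:2002.00112.

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

\bibitem{Th} S.~Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Mathematical Notes \textbf{42}, Princeton University Press, Princeton, 1993.

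\end{thebibliography}

\end{document}
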